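\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propD}{Proposition D}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aut}{\text{\rm Aut}}
\newcommand{\Mod}{\text{\rm Mod}}
\newcommand{\SL}{\text{\rm SL}}
\newcommand{\Sp}{\text{\rm Sp}}
\newcommand{\Fix}{\text{\rm Fix}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Actions of mapping class groups on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 57K20, 57S25; Secondary: 20F65, 55M35}

\keywords{mapping class groups, Zimmer program, Smith theory}

\begin{abstract}
The mapping class group of a closed orientable surface of genus $g$
acts linearly on $\R^{2g}$, and hence on the sphere $S^{2g-1}$.

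If $g\ge 10$ and $g-1$ is a power of $2$ or of $3$, then these
dimensions are the least possible: every action by homeomorphisms
on a sphere of dimension less than $2g-1$, or on a contractible
manifold of dimension less than $2g$, is trivial. Weaker bounds are
obtained whenever $g-1$ is divisible by the square of a prime.
\end{abstract}

\maketitle

\section{Introduction}

A theme common to arithmetic groups, automorphism groups of free
groups and mapping class groups is that the action on first homology
should be the smallest interesting action that the group has.
For actions by diffeomorphisms one can hope to prove this by
differentiating. For actions by homeomorphisms few tools are available.

One of them is torsion. Bridson and Vogtmann \cite{BV1} observed that
$\Aut(F_n)$ is normally generated by an involution, and that a
homomorphism from $\Aut(F_n)$ collapses unless its target can
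accommodate the finite subgroups. This allowed them to rule out
actions on the circle. In \cite{BV2} they combined the same idea with
Smith theory to prove that, for $n\ge3$, neither $\SL(n,\Z)$ nor the
index $2$ subgroup of $\Aut(F_n)$ acts non-trivially on a sphere of
dimension less than $n-1$ (cf.~\cite{P}). Zimmermann \cite{Z} proved
the corresponding result for $\Sp(2g,\Z)$, $g\ge3$, where the
critical dimension is $2g-1$.

The analogous problem for the mapping class group $\Mod_g$ of the
closed orientable surface $\Sigma_g$ is to find the least dimension
of a sphere on which $\Mod_g$ acts non-trivially (cf.~\cite{Z},
\cite{CL}). The action on rays in $H_1(\Sigma_g;\R)$ shows that this
is at most $2g-1$. If $g\geq 3$ then one cannot do better with a linear
action, by work of Franks and Handel \cite{FH} and Korkmaz \cite{K}.
For actions by homeomorphisms, Chen and Lanier \cite{CL} used
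finite subgroups to show that there are no non-trivial actions on $S^2$
or $S^3$ when $g\ge 3$, and that only finitely many of the groups
$\Mod_g$ act non-trivially on a given sphere. We know of no earlier
lower bound that is linear in $g$, even along a sequence of genera.
Here we solve the problem for two infinite families of surfaces.

\begin{thmA}
Suppose that $g\ge 10$ and that $g-1$ is a power of $2$ or of $3$.
Then every action of $\Mod_g$ by homeomorphisms on a sphere of dimension
less than $2g-1$ is trivial. So is every action on a contractible
manifold of dimension less than $2g$.
\end{thmA}

Both bounds are sharp. Wang \cite{W} has recently constructed a
faithful action of $\Mod_g$ on $S^{2g-1}$, so for these genera $2g-1$
is also the least dimension of a sphere on which $\Mod_g$ acts faithfully.

Only homological properties of the manifold enter the proof. For a prime
$p$, a \emph{mod $p$ sphere} is a closed topological $d$-manifold with the
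$\F_p$-homology of $S^d$, and a manifold without boundary is
\emph{mod $p$ acyclic} if it has the $\F_p$-homology of a point.
Theorem A follows from:

\begin{thmB}
Let $p$ be $2$ or $3$, let $g\ge 10$, and suppose that $g-1$ is a power
of $p$. If $\Mod_g$ acts non-trivially by homeomorphisms on a mod $p$
sphere $X$, then $\dim X\ge 2g-1$. If it acts non-trivially on a
mod $p$ acyclic manifold $X$, then $\dim X\ge 2g$.
\end{thmB}

For other genera we have the following estimate. It is linear in $g$
when $g-1$ runs through the powers of any fixed prime.

\begin{thmC}
Let $p$ be a prime and suppose that $p^k$ divides $g-1$, where $k\ge2$.
Then $\Mod_g$ cannot act non-trivially by homeomorphisms on a mod $p$
sphere of dimension less than $p^{k-1}$, or on a mod $p$ acyclic
manifold of dimension at most $p^{k-1}$.
\end{thmC}

As in \cite{BV1}, we play normal generation off against the pattern of
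finite subgroups. The first ingredient is supplied by Lanier and
Margalit \cite{LM}. The second is more of a problem. The bounds in
\cite{BV2} come from elementary abelian subgroups whose rank is
comparable to $n$, but a finite subgroup of $\Mod_g$ has order at most
$84(g-1)$, so its rank is at most logarithmic in $g$.
We make up for this by exploiting the fact that many elements of a
finite subgroup become conjugate in $\Mod_g$. Conjugate elements have
fixed sets of the same dimension, and this forces strong divisibility
conditions. The simplest of these is:

\begin{propD}
Let $g\geq 3$ and suppose that $p^k$ divides $g-1$, where $k\ge1$.
Let $z\in\Mod_g$ be represented by a homeomorphism of order $p$
without fixed points. In any action of $\Mod_g$ on a mod $p$ sphere or
a mod $p$ acyclic manifold, the codimension of $\Fix(z)$ is divisible
by $p^{k-1}$.
\end{propD}

To reach the exact bound in Theorem B we compare two different actions
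on $\Sigma_g$ of a single $p$-group, which is built from the Gaussian
integers when $p=2$ and from the Eisenstein integers when $p=3$.

We do not determine the least dimension for the remaining genera.
Some dependence on the arithmetic of $g-1$ is inherent in our method:
if $p$ is an odd prime that does not divide $g-1$, then all finite
$p$-subgroups of $\Mod_g$ are cyclic. Nor do our arguments say anything
about torsion-free subgroups of finite index.

\section{Dimensions of fixed sets}

From now on $p$ is a prime and $X$ is either a mod $p$ sphere or a
mod $p$ acyclic manifold. We need some classical results from Smith
theory. They are proved in \cite{Bo} and \cite{Br}, and there is a
convenient summary in \cite[\S4]{BV2}.

Let a finite $p$-group $H$ act on $X$. The fixed set $\Fix(H)$ is a
cohomology manifold over $\F_p$. If $X$ is a mod $p$ sphere then
$\Fix(H)$ has the $\F_p$-cohomology of a sphere of dimension
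$\dim\Fix(H)$; the empty set is allowed, and has dimension $-1$.
If $X$ is mod $p$ acyclic then so is $\Fix(H)$. Define
$$
D(H)=\begin{cases}\dim\Fix(H)+1 & \text{if $X$ is a mod $p$ sphere,}\\
\dim \Fix(H) & \text{if $X$ is mod $p$ acyclic.}\end{cases}
$$
In both cases the conclusion of Theorem B is that $D(1)\ge 2g$.

The number $D(H)$ is a non-negative integer, and $D(H)\le D(K)$ if
$K\subset H$. By invariance of domain, $D(H)=D(1)$ only if $H$ acts
trivially. If $K$ is normal in $H$ with $H/K\cong\Z/p\times\Z/p$, and
$H_0,\dots,H_p$ are the subgroups lying strictly between $K$ and $H$,
then Borel's formula \cite[XIII, Theorems 2.3 and 4.3]{Bo}, applied to
the action of $H/K$ on $\Fix(K)$, says that
\begin{equation}\label{borel}
D(K)-D(H)=\sum_{j=0}^p\big(D(H_j)-D(H)\big).
\end{equation}

The following parity condition is also well known
(cf.~\cite[III.5]{tD}). We include a proof because our fixed sets
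need not be complexes.

\begin{lemma}\label{parity}
Suppose that $K$ is normal in $H$ and that $H/K$ is cyclic of order $p$,
if $p$ is odd, or of order $4$, if $p=2$. Let $L/K$ be the subgroup of
order $p$ in $H/K$. Then $D(K)-D(L)$ is even.
\end{lemma}

\begin{proof}
Let $a=\dim\Fix(K)$ and $b=\dim\Fix(L)$; we may assume that $b<a$.
The group $Q=H/K$ acts freely on $U=\Fix(K)\smallsetminus\Fix(L)$.
The exact sequence of the pair shows that $H^*_c(U;\F_p)$ has total
dimension $2$, with generators in degrees $b+1$ and $a$. Consider the
spectral sequence
$$H^i\big(Q;H^j_c(U;\F_p)\big)\Longrightarrow H^{i+j}_c(U/Q;\F_p),$$
whose abutment vanishes in large degrees.

If $a=b+1$ then there is a single row, so the $\F_pQ$-module
$H^a_c(U;\F_p)$ has no cohomology in large degrees and is therefore
free. This is impossible, since its dimension is $2<|Q|$.
If $a>b+1$ then there are two rows, each a copy of $H^*(Q;\F_p)$, and
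the only differential is multiplication by a class
$e\in H^{a-b}(Q;\F_p)$. This must be an isomorphism in large degrees,
so $e$ is not nilpotent. But every class of odd degree in
$H^*(Q;\F_p)$ has square zero.
\end{proof}

Dimension functions of $p$-groups behave like those of linear
representations \cite{DH}, and it is convenient to pass to the
analogue of the character. For each homeomorphism $x$ of $X$ whose
order is a power of $p$, define
$$
c(1)=D(1),\qquad
c(x)=\frac{p\,D(\langle x\rangle)-D(\langle x^p\rangle)}{p-1}
\quad(x\ne1).
$$
We use the same formula for the elements of any finite $p$-group that
acts on $X$, faithfully or not. Note that $c(x)$ depends only on the
subgroup $\langle x\rangle$.

\begin{lemma}\label{mean}
Let $H$ be a finite $p$-group acting on $X$. Then
$$D(H)=\frac1{|H|}\sum_{x\in H}c(x).$$
If $\chi$ is a homomorphism from $H$ onto the group of complex $p$-th
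roots of unity, then
$$m(H,\chi):=\frac{p-1}{|H|}\sum_{x\in H}\chi(x)c(x)$$
is equal to $D(\ker\chi)-D(H)$. In particular $m(H,\chi)$ is a
non-negative integer, and it is even if $p$ is odd.
\end{lemma}

\begin{proof}
We prove the first formula by induction on $|H|$. If $H=\langle x\rangle$
has order $p^j>1$, then the sum of $c$ over the generators of $H$ is
$p^jD(H)-p^{j-1}D(\langle x^p\rangle)$, and the formula follows.
If $H$ is not cyclic then it has a quotient $H/K\cong\Z/p\times\Z/p$.
Each element of $K$ lies in all of the $H_j$, and every other element of
$H$ lies in exactly one, so (\ref{borel}) remains true when each $D(\cdot)$
is replaced by the mean of $c$ over the subgroup in question.
By induction the terms for $K$ and the $H_j$ are unchanged, and hence
so is the term for $H$.

The characteristic function of $\ker\chi$ is
$\frac1p\sum_{j=0}^{p-1}\chi^j$, so
$$D(\ker\chi)-D(H)=\frac1{|H|}\sum_{j=1}^{p-1}\sum_{x\in H}\chi(x^j)c(x).$$
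For $1\le j\le p-1$ the map $x\mapsto x^j$ permutes $H$ and preserves
$c$, so the $p-1$ inner sums are equal. The last assertion follows
from Lemma \ref{parity}.
\end{proof}

\section{Some symmetries of surfaces}

Let $g\ge3$, suppose that $p$ divides $g-1$, and fix an action of
$\Mod_g$ on $X$. All homeomorphisms of $\Sigma_g$ will preserve
orientation. A finite $p$-group of such homeomorphisms injects into
$\Mod_g$ and so acts on $X$. The resulting functions $D$ and $c$ are
invariant under conjugation by all homeomorphisms of $\Sigma_g$.
(The use of such invariance in conjunction with Borel's formula is familiar
from \cite{BV2} and, in the setting of fusion systems, from \cite{RY}.)

Call a periodic homeomorphism \emph{free} if the group that it generates
acts freely on $\Sigma_g$. We shall use the following facts.

\begin{enumerate}
\item[(a)] (Nielsen \cite{N}; see also \cite{E}.) Two free homeomorphisms
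of the same order generate conjugate subgroups. Two homeomorphisms of
order $p$ are conjugate if they have the same number of fixed points
with each angle of rotation.

\item[(b)] (Lanier and Margalit \cite[Theorem 1.1]{LM}.) For $g\geq 3$, every
non-trivial periodic element of $\Mod_g$ other than a hyperelliptic
involution normally generates $\Mod_g$.

\item[(c)] A $2$-generator group $G$ whose order divides $g-1$ acts
freely on $\Sigma_g$, because it is a quotient of $\pi_1\Sigma_h$,
where $h=1+(g-1)/|G|\geq 2$.

\item[(d)] (Riemann's existence theorem.) Suppose that a finite group $G$
is generated by elements $x_1,\dots,x_r$ of orders $n_1,\dots,n_r>1$,
that $x_1\cdots x_r=1$, and that
$$2g-2=|G|\Big(r-2-\sum_j\frac1{n_j}\Big).$$
Then $G$ acts faithfully on $\Sigma_g$ with exactly $r$ non-free orbits.
The $j$-th of these contains a point with stabilizer $\langle x_j\rangle$,
about which $x_j$ rotates through $2\pi/n_j$.
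\end{enumerate}

In the situation of (d) we say that the action is \emph{defined by}
$(x_1,\dots,x_r)$. An element of $G$ has a fixed point only if it is
conjugate into some $\langle x_j\rangle$. Suppose that the conjugacy class
$C$ of $x\neq 1$ meets just one of the subgroups $\langle x_j\rangle$,
and does so in a single element. Then the number of fixed points of $x$ is
\begin{equation}\label{count}
\frac{|G|}{n_j\,|C|},
\end{equation}
and $x$ rotates about all of them through the same angle.

By (a), $c$ takes the same value on all free homeomorphisms of order
$p$. We call this value $c_1$, and put
$$\Delta=c(1)-c_1.$$
In the linear action on $H_1(\Sigma_g;\R)$, the number $c(x)$ is the
trace of $x$, which for $x\ne 1$ is $2$ minus the number of its fixed
points on $\Sigma_g$. In that case $c_1=2$ and $\Delta=2g-2$.
To prove Theorem B we must show that no other non-trivial action does
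better.

\begin{lemma}\label{Delta}
If the action of $\Mod_g$ on $X$ is non-trivial then $\Delta>0$.
If $p^2$ divides $g-1$ then $D(1)\ge(1-p^{-2})\Delta$.
\end{lemma}

\begin{proof}
If $z$ is free of order $p$, then by the definition of $c$,
\begin{equation}\label{codim}
D(1)-D(\langle z\rangle)=\frac{p-1}{p}\,\Delta .
\end{equation}
By (b), $z$ normally generates $\Mod_g$. So if the action is non-trivial then
$z$ acts non-trivially, and the left-hand side is positive.

For the second assertion, let $E\cong\Z/p\times\Z/p$ act freely on
$\Sigma_g$. By Lemma \ref{mean},
$0\le D(E)=D(1)-(1-p^{-2})\Delta$.
\end{proof}

Let $A$ be an abelian $p$-group whose order divides $g-1$, written
additively. Define a function $f$ on $A$ as follows: $f(0)=c_1$, and if
$a\neq0$ then $f(a)$ is the value of $c$ on a free homeomorphism of the
same order as $a$. This makes sense by (a) and (c), and it does not
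involve an action of $A$. If $A$ does act freely on $\Sigma_g$, then
$c$ agrees with $f$ except at $0$, where it is greater by $\Delta$.
We write $\bar f$ for the mean of $f$ over $A$.

\begin{lemma}\label{cancel}
If $\theta$ is a character of $A$ that is non-trivial on some
element $z$ of order $p$, then $\sum_{a\in A}\theta(a)f(a)=0$.
\end{lemma}

\begin{proof}
Either $a$ and $a+z$ have the same order, or both have order at most
$p$. In each case $f(a+z)=f(a)$. Thus the sum is unchanged when it is
multiplied by $\theta(z)$.
\end{proof}

\begin{propD}
If $p^k$ divides $g-1$ and $z$ is a free homeomorphism of order $p$,
then $D(1)-D(\langle z\rangle)$ is divisible by $p^{k-1}$.
\end{propD}

\begin{proof}
Let $A=\Z/p\times\Z/p^{k-1}$ act freely on $\Sigma_g$, and let $\theta$
be a character with kernel the second factor. By Lemmas \ref{mean} and
\ref{cancel}, $m(A,\theta)=(p-1)\Delta/p^k$ is an integer. Now apply
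(\ref{codim}).
\end{proof}

\begin{thmC}
If $p^k$ divides $g-1$, where $k\ge2$, and $\Mod_g$ acts non-trivially
on $X$, then $D(1)>p^{k-1}$.
\end{thmC}

\begin{proof}
By Lemma \ref{Delta} and Proposition D, $(p-1)\Delta/p\ge p^{k-1}$.
Hence $D(1)\ge(1-p^{-2})\Delta\ge(p+1)p^{k-2}$.
\end{proof}

We have no direct knowledge of the values of $c$ on free homeomorphisms
of order greater than $p$. The next lemma allows us to bound their
mean by looking at an action that is not free.

\begin{lemma}\label{compare}
Suppose that $A$ acts faithfully on $\Sigma_g$, and that $E\subset A$ is
a subgroup of exponent $p$ such that every element of
$A\smallsetminus E$ is free. If
$$U=\sum_{a\in E}\big(c(a)-c_1\big)\le 0,$$
then $\bar f\le c_1$.
\end{lemma}

\begin{proof}
We have $f=c_1$ on $E$ and $f=c$ on $A\smallsetminus E$, so Lemma \ref{mean}
gives $D(E)=c_1+U/|E|$ and $D(A)=\bar f+U/|A|$. Since $D(A)\le D(E)$,
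$$\bar f\le c_1+U\Big(\frac1{|E|}-\frac1{|A|}\Big)\le c_1. \qedhere$$
\end{proof}

For the rest of the paper we write
$$N=g-1,\qquad w=\frac{\Delta}{2N},\qquad\text{so that}\qquad
D(1)=2Nw+c_1.$$

\section{Surfaces of genus $3^k+1$}

In this section $p=3$ and $N=3^k$ with $k\ge2$. Let $\omega=e^{2\pi i/3}$,
let $R=\Z[\omega]$ and let $\pi=1-\omega$. Consider the $R$-module
$$A=(R/\pi^{k-1}R)\,e_1\oplus(R/\pi R)\,e_2,$$
which has order $N$, and the group $G=A\rtimes\langle\omega\rangle$ of order
$3N$, with multiplication $(a,u)(b,v)=(a+ub,uv)$. We identify $a\in A$
with $\tau_a=(a,1)$, and write $\rho_a=(a,\omega)$.

Each $\rho_a$ has order $3$, and every element of $G\smallsetminus A$ is
either a $\rho_a$ or the inverse of one. We have
$$\rho_a\rho_b^{-1}=\tau_{a-b}\qquad\text{and}\qquad
\rho_a\rho_b\rho_{b'}=\tau_{a+\omega b+\omega^2b'}.$$
The elements $\rho_a$ and $\rho_b$ are conjugate if and only if
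$a\equiv b$ modulo $\pi A$, so the $\rho_a$ fall into nine conjugacy
classes of size $N/9$. The abelianization of $G$ is $(\Z/3)^3$, with
basis $\rho_0,\tau_{e_1},\tau_{e_2}$.

Each of the following quadruples generates $G$, has product $1$, and
consists of elements of order $3$:
\begin{align*}
\text{(I)}&\qquad\big(\rho_0,\ \rho_{e_1}^{-1},\ \rho_{e_1+e_2},\
\rho_{e_2}^{-1}\big),\\
\text{(II)}&\qquad\big(\tau_{e_2},\ \rho_{-\omega e_1-e_2},\
\rho_{e_1},\ \rho_0\big).
\end{align*}
Since $3N(2-\frac43)=2g-2$, they define two actions of $G$ on $\Sigma_g$.
In action (I) the subgroup $A$ acts freely. In action (II) the only
non-trivial elements of $A$ with fixed points are $\pm e_2$. As
$3A\subset Re_1$, it follows that every element of $A$ outside $E=Re_2$
is free.

In each action, $\rho_a$ has fixed points if and only if
$a\in F+\pi A$, where
$$F=\{0,\ e_1,\ e_2,\ e_1+e_2\}\ \text{ for (I)},\qquad
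F=\{0,\ e_1,\ -e_1-e_2\}\ \text{ for (II)}.$$
In each case the elements of $F$ are distinct modulo $\pi A$. So by
(\ref{count}) such a $\rho_a$ has nine fixed points, and it rotates about
all of them through the same angle. By (a), the subgroups
generated by these elements, in both actions, are all conjugate in the
homeomorphism group of $\Sigma_g$. Hence $c$ takes a single value on
them, which we write as $c_1-9t$. The remaining $\rho_a$ are free.

Let $\chi$ be a character of $G$ with $\chi(\tau_{e_2})=\omega$.
Then $\sum_{a\in A}\chi(\rho_a)=0$, and so in either action
\begin{equation}\label{sum3}
\sum_{x\in G}\chi(x)c(x)=\sum_{a\in A}\chi(\tau_a)c(\tau_a)
-2Nt\,\re\sum_{a\in F}\chi(\rho_a).
\end{equation}

\begin{lemma}\label{w3}
If the action of $\Mod_g$ on $X$ is non-trivial, then either
$w\ge\frac32$ or $w=t=1$.
\end{lemma}

\begin{proof}
We use action (I). By Lemma \ref{cancel}, the first sum on the right
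of (\ref{sum3}) is $\Delta=2Nw$. Thus
$$m(G,\chi)=\tfrac43\,(w-t\re S),$$
where
$$S=\sum_{a\in F}\chi(\rho_a)=\chi(\rho_0)\big(1+\chi(\tau_{e_1})\big)(1+\omega).$$
Taking $(\chi(\rho_0),\chi(\tau_{e_1}))$ to be $(1,1)$, $(1,\omega)$ and
$(\omega,1)$ in turn, we get $\re S=1$, $-\frac12$ and $-2$. By Lemma
\ref{mean}, therefore,
$$\alpha=\tfrac43(w-t),\qquad \beta=\tfrac43(w+\tfrac12t),\qquad
\gamma=\tfrac43(w+2t)$$
are non-negative even integers. Now $\alpha+\gamma=2\beta$ is divisible
by $4$, and $2\alpha+\gamma=4w$ is positive by Lemma \ref{Delta}. If
$w<\frac32$, the only possibility is $\alpha=0$, $\gamma=4$, which gives
$w=t=1$.
\end{proof}

\begin{proposition}\label{three}
If $g=3^k+1$ with $k\ge2$, if $p=3$, and if $\Mod_g$ acts non-trivially
on $X$, then $D(1)\ge2g$.
\end{proposition}

\begin{proof}
If $w\ge\frac32$ then Lemma \ref{Delta} gives
$D(1)\ge\frac89\cdot3N\ge2N+2$. So we may assume that $w=t=1$, and we
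must prove that $c_1\ge2$.

Consider action (II), and let $u=c(\tau_{e_2})-c_1$. Take
$\chi(\rho_0)=\chi(\tau_{e_1})=1$. On $A$, the function $c-f$ takes the
value $2N$ at $0$ and the value $u$ at $\pm e_2$, and it vanishes
elsewhere. By Lemma \ref{cancel}, the first sum on the right of
(\ref{sum3}) is $2N+(\omega+\omega^2)u=2N-u$. Also
$\sum_{a\in F}\chi(\rho_a)=2+\omega^2$, which has real part $\frac32$.
Since $m(G,\chi)\ge0$, we obtain
$$2N-u-3N\ge0.$$
Hence $\sum_{a\in E}(c(a)-c_1)=2N+2u\le0$, and Lemma \ref{compare}
shows that $\bar f\le c_1$.

Now return to action (I). Here the mean of $c$ over $A$ is $\bar f+2$.
Its mean over each of the other two cosets of $A$ is
$c_1-\frac49\cdot9t=c_1-4$. So
$$0\le D(G)=\tfrac13\big(\bar f+2+2(c_1-4)\big)\le c_1-2. \qedhere$$
\end{proof}

\section{Surfaces of genus $2^k+1$}

In this section $p=2$ and $N=2^k$ with $k\ge4$. The argument follows
the same lines, but we need elements of order $4$ in order to bring
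Lemma \ref{parity} into play.

Let $R=\Z[i]$. Consider the $R$-module
$$A=\big(R/(1+i)^{k-2}R\big)\,e_1\oplus(R/2R)\,e_2,$$
which has order $N$, and the group $G=A\rtimes\langle i\rangle$ of order
$4N$. Write $\tau_a=(a,1)$, $\rho_a=(a,i)$ and $\sigma_a=(a,-1)$, and let
$L\subset G$ be the subgroup of index $2$ consisting of the $\tau_a$ and
the $\sigma_a$. Each $\sigma_a$ is an involution, and
$$\rho_a\rho_b^{-1}=\tau_{a-b},\qquad \rho_a\rho_b=\sigma_{a+ib},\qquad
\sigma_a\sigma_b=\tau_{a-b}.$$
In particular $\rho_a^2=\sigma_{(1+i)a}$. The conjugates of $\sigma_a$
in $G$ are the $\sigma_b$ with $b\equiv a$ or $b\equiv ia$ modulo $2A$.
Since $k\ge4$ we have $A/2A\cong(R/2R)^2$, so each coset of $2A$ has $N/16$
elements.

Each of the following quadruples generates $G$, has product $1$, and
consists of two elements of order $4$ and two of order $2$:
\begin{align*}
\text{(I)}&\qquad\big(\rho_{e_1},\ \rho_0^{-1},\ \sigma_{e_2},\
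\sigma_{e_1+e_2}\big),\\
\text{(II)}&\qquad\big(\tau_{e_2},\ \rho_{e_1},\ \rho_0,\
\sigma_{e_1+e_2}\big).
\end{align*}
Since $4N(2-\frac32)=2g-2$, they define two actions of $G$ on $\Sigma_g$.
In action (I) the subgroup $A$ acts freely. In action (II) the only
non-trivial elements of $A$ with fixed points are $e_2$ and $ie_2$, which
are conjugate in $G$. As $2A\subset Re_1$, it follows that every element
of $A$ outside $E=Re_2$ is free, as is $(1+i)e_2$.

In each action, $\sigma_a$ has fixed points if and only if $a\in F+2A$,
where
\begin{align*}
F&=\{0,\ (1+i)e_1,\ e_1+e_2,\ i(e_1+e_2),\ e_2,\ ie_2\}&&\text{for (I)},\\
F&=\{0,\ (1+i)e_1,\ e_1+e_2,\ i(e_1+e_2)\}&&\text{for (II)}.
\end{align*}
The elements listed are distinct modulo $2A$. The involutions
$\sigma_0$ and $\sigma_{(1+i)e_1}$ lie in point stabilizers of order $4$
and have $N/16$ conjugates each. The others lie in stabilizers of order
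$2$ and have $N/8$ conjugates each. So by (\ref{count}) every
$\sigma_a$ that is not free has exactly $16$ fixed points. By (a), $c$
takes a single value on these involutions, in both actions, which we
write as $c_1-16t$.

Let $\theta\colon A\to\{\pm1\}$ be a character that is trivial on $(1+i)A$
and has $\theta(e_2)=-1$. There are two such characters, according to the
value of $\theta(e_1)$, and they satisfy $\theta(ia)=\theta(a)$. For
either choice of sign $\varepsilon=\pm1$ we can extend $\theta$ to a
character $\chi$ of $L$ by setting $\chi(\sigma_a)=\varepsilon\theta(a)$.
Since $\sum_{a\in A}\theta(a)=0$, in either action we have
\begin{equation}\label{sum2}
\sum_{x\in L}\chi(x)c(x)=\sum_{a\in A}\theta(a)c(\tau_a)
-\varepsilon Nt\sum_{a\in F}\theta(a).
\end{equation}

\begin{lemma}\label{w2}
If the action of $\Mod_g$ on $X$ is non-trivial, then either $w\ge2$,
or $w=1$ and $t=\pm1$.
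\end{lemma}

\begin{proof}
We use action (I) and take $\varepsilon=-1$. Then $\chi$ is the
restriction of the homomorphism $(a,u)\mapsto\theta(a)u$ from $G$ onto
$\langle i\rangle$, and $L$ is the preimage of $\{\pm1\}$. By Lemmas
\ref{parity} and \ref{mean}, $m(L,\chi)$ is a non-negative even integer.

By Lemma \ref{cancel}, the first sum on the right of (\ref{sum2}) is
$2Nw$. Also $\sum_{a\in F}\theta(a)=2-2\theta(e_1)-2$. Hence
$$m(L,\chi)=w-\theta(e_1)\,t.$$
Thus $w-t$ and $w+t$ are both non-negative even integers, and $w$ is an
integer. It is positive by Lemma \ref{Delta}, and if $w=1$ then
$\{w-t,\,w+t\}=\{0,2\}$.
\end{proof}

\begin{proposition}\label{two}
If $g=2^k+1$ with $k\ge4$, if $p=2$, and if $\Mod_g$ acts non-trivially
on $X$, then $D(1)\ge2g$.
\end{proposition}

\begin{proof}
If $w\ge2$ then Lemma \ref{Delta} gives $D(1)\ge\frac34\cdot4N\ge2N+2$.
So we may assume that $w=1$ and $t=\pm1$, and we must prove that
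$c_1\ge2$.

Consider action (II), and let $u=c(\tau_{e_2})-c_1$. Take
$\theta(e_1)=-1$, so that $\theta=1$ on $F$, and take $\varepsilon=t$.
On $A$, the function $c-f$ takes the value $2N$ at $0$ and the value $u$
at $e_2$ and $ie_2$, and it vanishes elsewhere. By Lemma \ref{cancel},
the first sum on the right of (\ref{sum2}) is $2N-2u$. Since
$m(L,\chi)\ge0$, we obtain
$$2N-2u-4N\ge0.$$
Hence $\sum_{a\in E}(c(a)-c_1)=2N+2u\le0$, and Lemma \ref{compare}
shows that $\bar f\le c_1$.

Now return to action (I). Here $D(A)=\bar f+2\le c_1+2$. The mean of
$c$ over the $\sigma_a$ is $c_1-\frac6{16}\cdot16t=c_1-6t$, so
$$D(L)=\tfrac12\big(D(A)+c_1-6t\big).$$
The inequality $D(L)\le D(A)$ gives $c_1-6t\le c_1+2$, which rules out
$t=-1$. Thus $t=1$, and
$$0\le D(L)\le\tfrac12\big((c_1+2)+(c_1-6)\big)=c_1-2. \qedhere$$
\end{proof}

\begin{thmB}
Let $p$ be $2$ or $3$, let $g\ge 10$, and suppose that $g-1$ is a power
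of $p$. If $\Mod_g$ acts non-trivially on $X$, then $\dim X\ge 2g-1$
when $X$ is a mod $p$ sphere, and $\dim X\ge2g$ when $X$ is mod $p$
acyclic.
\end{thmB}

\begin{proof}
Since $g-1\ge9$, either Proposition \ref{three} or Proposition \ref{two}
applies. So $D(1)\ge2g$, and $D(1)$ is $\dim X+1$ in the first case and
$\dim X$ in the second.
\end{proof}

Spheres are mod $p$ spheres, and contractible manifolds are mod $p$
acyclic, for every $p$. (If a contractible manifold has boundary, restrict
the action to the interior.) Thus Theorem A follows.

\end{document}
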